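# A short self-contained proof that (A−A)(A−A)(A−A) is superquadratic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balog, Roche-Newton and Zhelezov proved that every finite real set $A$ satisfies $|(A-A)(A-A)(A-A)|\gg |A|^{17/8}/\log^{17/16}|A|$. We give a short proof that uses only counting and the Cauchy–Schwarz inequality, and that yields the larger exponent $9/4$. A refinement gives $16/7$.

## 1. Introduction

Throughout, $A\subset\mathbb R$ is finite, $n=|A|\ge2$ and $D=A-A$. Implied constants are absolute unless a subscript says otherwise.

### Previous results

The main theorem of Balog, Roche-Newton and Zhelezov [1, Theorem 1.1] is
$$|DDD|\gg \frac{n^{17/8}}{\log^{17/16}n}.\tag{1}$$
Their proof combines five quoted results:

1. the Katz–Shen form of the Plünnecke–Ruzsa inequality;
2. Ruzsa's triangle inequality;
3. the Garaev–Shen bound $|X(X+1)|\gg|X|^{5/4}$ [5];
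4. Jones's theorem that there are $\gg n^2/\log n$ ratios $(c-a)/(b-a)$ with $a,b,c\in A$ [6];
5. the Roche-Newton–Rudnev bound $|DD|\gg n^2/\log n$ [11], reproved in [10].

The last three rest on the Szemerédi–Trotter theorem.

More generally, their argument turns a bound $|X(X+1)|\ge|X|^{\beta-o(1)}$ into the exponent $(3+\beta)/2$. They record $2+5/38$, using $\beta=24/19$ from [7]. The later value $\beta=49/38$ (see [16, 18]) gives $2+11/76$. I know of no earlier proof of (1) by a different route.

### What is new

**Theorem 1.** For every finite $A\subset\mathbb R$ with $n=|A|\geq 2$,
$$|(A-A)(A-A)(A-A)|\gg\frac{n^{9/4}}{\log^{9/8}n}.$$

This implies (1). The argument of [1] would need $\beta=3/2$ to reach this exponent.

The simplification is to count incidences directly in the grid $DDD\times DDD$. In [1], growth is first proved for $DD/DD$ and then transferred to $DDD$ by sumset inequalities. Here one injection replaces that detour, so inputs 1–3 disappear. Inputs 4 and 5 are proved together from one equation. The only incidence bound we need has a one-paragraph proof. **Section 2 is the entire proof, and it quotes nothing except Cauchy–Schwarz.**

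Sections 3 and 4 contain by-products that are not needed for Theorem 1. They raise the exponent to $16/7$ and treat the other expanders in [1].

### Credit for the ingredients

Lemma 2 is the Cartesian-product case of the Szemerédi–Trotter theorem. Proving such bounds by counting nearby points is a known method; compare [13, 15]. Step 1 follows Roche-Newton's use [10] of the collinear-triple bound of Elekes and Ruzsa [4]. Step 2 is an incidence construction in the style of Elekes [2]. Like [1], it uses Shkredov's observation [12] that if $r=(c-a)/(b-a)$, then both $r$ and $r-1$ are quotients of differences.

## 2. Proof of Theorem 1

A *collision* of a map $f$ on a finite set $\Omega$ is an ordered pair of elements, possibly equal, with the same image. The Cauchy–Schwarz inequality gives
$$|f(\Omega)|\cdot\#\{\text{collisions of }f\}\ge|\Omega|^2.\tag{2}$$

**Lemma 2.** Let $X,Y\subset\mathbb R$ have at most $m$ elements each. Take $L$ graphs of strictly increasing functions such that at most two of them pass through any two given distinct points. (For example, take $L$ distinct lines of positive slope.) If the $i$-th graph contains $k_i$ points of $X\times Y$, then
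$$\sum_{i=1}^L(k_i-1)\le4m^{4/3}L^{2/3}.$$

*Proof.* A *step* is a graph together with two consecutive points of $X\times Y$ on it. Along a step, the rank of the first coordinate in $X$ increases, and so does the rank of the second coordinate in $Y$. Call the sum of the two increases the *length* of the step.

Let $E\ge\sum(k_i-1)$ be the number of steps. We may assume $E>0$. The lengths on each graph sum to at most $2m$, so at least $E/2$ steps have length at most $h=4mL/E$. Such a step is specified by its first point (at most $m^2$ choices), its two rank increases (at most $h^2/2$ choices), and its graph (at most $2$ choices). Hence $E/2\le m^2h^2$, that is, $E^3\le32m^4L^2$. ∎

Define
$$R=\Big\{\frac{c-a}{b-a}:\ a,b,c\in A,\ \ b,c>a\Big\},\qquad U=DD\cap(0,\infty).$$

### Step 1. Both $|R|$ and $|U|$ are $\gg n^2/\log n$.

Let $T$ be the number of solutions in $A^6$ of
$$(b-a)(c'-a')=(c-a)(b'-a'),\qquad b,c>a,\quad b',c'>a'.$$
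A solution consists of a point $(a,a')$ and two possibly equal points $(b,b'),(c,c')$ to its right, all on a line of positive slope. A line with $k\ge2$ points of $A\times A$ therefore accounts for at most $(k-1)^3$ solutions.

There are at most $n^4$ such lines. List them so that their numbers of points satisfy $k_1\ge k_2\ge\cdots$. Lemma 2, applied to the first $j$ lines, gives $k_j-1\le4n^{4/3}j^{-1/3}$. Thus
$$T\le\sum_j(k_j-1)^3\le64n^4\sum_{j\le n^4}\frac1j\ll n^4\log n.$$

Now $T$ is exactly the number of collisions of each of the maps
$$(a,b,c)\mapsto\frac{c-a}{b-a}\qquad(b,c>a),$$
$$(a,a',b,c')\mapsto\big(a,\ a',\ (b-a)(c'-a')\big)\qquad(b>a,\ c'>a').$$
Their domains have sizes $\gg n^3$ and $\gg n^4$. So (2) gives $|R|\gg n^6/T$ and $n^2|U|\gg n^8/T$, as required.

### Step 2. If $P=DU$ and $N=|P|$, then $|R||U|^2\le5N^{8/3}$.

For positive $p,q\in P$, consider the line
$$\ell_{p,q}:\quad\frac xp-\frac yq=1.$$
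These lines are distinct and have positive slope, and there are at most $N^2$ of them. By Lemma 2, they have at most $N^2+4N^{8/3}\le5N^{8/3}$ incidences with $P\times P$.

For each $r\in R$, fix one representation $r=(c-a)/(b-a)$ with $b,c>a$. Given $(r,u,v)\in R\times U\times U$, put
$$x=(c-a)u,\qquad p=(b-a)u,\qquad y=(c-b)v,\qquad q=(b-a)v.$$
All four numbers lie in $P$, and $p,q>0$. Since $x/p=r$ and $y/q=r-1$, the point $(x,y)$ lies on $\ell_{p,q}$.

This incidence determines $r=x/p$, hence the fixed triple $(a,b,c)$, and hence $u$ and $v$. So there are at least $|R||U|^2$ incidences, which proves Step 2.

### Conclusion

Since $P\subseteq DDD$, the two steps give
$$|DDD|\gg\big(|R||U|^2\big)^{3/8}\gg\Big(\frac{n^2}{\log n}\Big)^{9/8}.$$
This proves Theorem 1, and therefore (1). ∎

## 3. Two by-products

### More factors

Step 2 holds for every nonempty finite $U\subset(0,\infty)$. Take $U$ to be the positive part of the $k$-fold product set $D^{(k)}$, which is symmetric about $0$. Then
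$$|D^{(k+1)}|\gg|R|^{3/8}|D^{(k)}|^{3/4}.$$
Induction from Step 1 gives
$$|D^{(k)}|\gg_k\Big(\frac{n}{\sqrt{\log n}}\Big)^{3-(3/4)^{k-2}}\qquad(k\ge2).$$
This recovers [1, Theorem 1.2]: for each $\varepsilon>0$ there is a $k$ with $|D^{(k)}|\gg_\varepsilon n^{3-\varepsilon}$.

### A better exponent

We gain more by also recording ranks in $R$.

**Theorem 3.** $|DDD|\gg n^{16/7}/\log^{8/7}n$.

*Proof.* Keep the notation of Section 2. By Step 1, it suffices to prove $|R|^3|U|^5\ll N^7$. This is clear if $N\ge|R||U|/2$, so assume otherwise.

For positive $p\in P$, let
$$R_p=\{r\in R:\ pr\in P,\ p(r-1)\in P\}.$$
Each $r\in R$ belongs to $R_p$ for the $|U|$ values $p=(b-a)u$. Let $E$ be the number of triples $(p,r,r')$ with $r<r'$ consecutive in $R_p$. Then
$$E\ge|R||U|-N\ge|R||U|/2.$$

Attach three rank differences to each triple: that of $(r,r')$ in $R$, that of $(pr,pr')$ in $P$, and that of $(p(r-1),p(r'-1))$ in $P$. Summed over all triples, they are at most $N|R|$, $N^2$ and $N^2$ respectively. So at least $E/4$ triples are *good*, meaning that their three differences are at most $4N|R|/E$, $4N^2/E$ and $4N^2/E$ respectively.

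Map each good triple to $(r,r')$. The image has at most $4N|R|^2/E$ elements. A collision $(p,r,r'),(q,r,r')$ gives two distinct points
$$(pr,\ q(r-1)),\qquad(pr',\ q(r'-1))$$
of $\ell_{p,q}$. They determine the line, and hence $p,q,r,r'$. Their pair of first coordinates has at most $4N^3/E$ possible values, and so does their pair of second coordinates. By (2),
$$\Big(\frac E4\Big)^2\le\frac{4N|R|^2}{E}\Big(\frac{4N^3}{E}\Big)^2.$$
Thus $(|R||U|)^5\ll E^5\ll|R|^2N^7$. ∎

## 4. The other expanders of [1]

Lemma 2 also handles Theorems 1.3–1.5 of [1]. Up to logarithms, their exponents are $2+2/17$, $2+1/8$ and $2+1/8$. Zero denominators are always excluded.

**Theorem 4.**

(a) $\displaystyle\Big|\frac{A+A}{A+A}+\frac AA\Big|\gg n^{2+2/13}$.

(b) $\displaystyle\Big|\frac{AA+AA}{A+A}\Big|\gg\max\big\{n^{2+1/6},\ n^{11/8}|AA|^{3/4}\big\}$.

(c) If $A\subset(0,\infty)$, then $\displaystyle\Big|\Big\{\frac{ab+c}{ad+e}:a,b,c,d,e\in A\Big\}\Big|\gg n^{2+1/7}$.

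The proof of [1, Theorem 1.5] also assumes that $A$ is positive. It calls this no loss of generality, but $AA+A$ is not homogeneous, and I do not claim (c) for negative sets.

We first sharpen Lund's estimate [9], which has exponent $1/8$ and a logarithmic loss. The setup is Lund's, based on the slope method of Solymosi [14] and Konyagin–Shkredov [8]. Inequality (2) replaces the Lovász Local Lemma.

**Proposition 5.** Let $B,C\subset(0,\infty)$ be finite and nonempty, and let $\theta>0$. Put $G=|B||C|$ and $Q=(B+\theta B)/(C+\theta C)$. Then
$$|Q|\gg G\,\big(G/|B/C|\big)^{1/6}.$$

*Proof.* Write $C_\lambda=\{x\in C:\lambda x\in B\}$. For an integer $t\ge1$, let $s_t$ be the number of $\lambda$ with $|C_\lambda|\ge t$. Split these $\lambda$, in increasing order, into $\lfloor s_t/M\rfloor$ blocks of size $M=\lceil t^{1/6}\rceil+1$, discarding the remainder.

Fix a block $\lambda_1<\dots<\lambda_M$, and choose $t$-element sets $X_i\subseteq C_{\lambda_i}$. The map
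$$(i,j,x,y)\mapsto z=\frac{\lambda_ix+\lambda_jy}{x+y}\qquad(i<j,\ x\in X_i,\ y\in\theta X_j)$$
takes values in $Q\cap(\lambda_1,\lambda_M)$. Its defining equation is equivalent to
$$y=xf_{ij}(z),\qquad f_{ij}(z)=\frac{z-\lambda_i}{\lambda_j-z}.$$
The function $f_{ij}$ is positive and increasing on $(\lambda_i,\lambda_j)$.

Each index pair $(i,j)$ has at most $t^3$ collisions with itself. Collisions between different pairs $(i,j)$ and $(k,l)$ are incidences of $\theta X_j\times\theta X_l$ with the $t^2$ increasing curves
$$\big\{(xf_{ij}(z),\,x'f_{kl}(z)):\ z\in(\lambda_i,\lambda_j)\cap(\lambda_k,\lambda_l)\big\},\qquad(x,x')\in X_i\times X_k.$$

We check the hypothesis of Lemma 2. Each curve satisfies $y'=x'\psi(y/x)$, where $\psi=f_{kl}\circ f_{ij}^{-1}$ is a Möbius map. Suppose it contains distinct points $(y_1,y_1')$ and $(y_2,y_2')$. Their coordinates are positive, $y_1\ne y_2$, and $w=1/x$ solves
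$$y_2'\,\psi(y_1w)=y_1'\,\psi(y_2w).$$
The two sides are different Möbius functions of $w$. Otherwise the zero $f_{ij}(\lambda_k)$ and the pole $f_{ij}(\lambda_l)$ of $\psi$ would be fixed by multiplication by $y_1/y_2$. They would then lie in $\{0,\infty\}$, forcing $(k,l)=(i,j)$. Different Möbius functions agree at no more than two points, so there are at most two choices of $x$. Each determines $x'$.

Lemma 2 now bounds the collisions between two different index pairs by $5t^{8/3}$. Put $W=\binom M2\ge t^{1/3}/2$. By (2), the block produces at least
$$\frac{W^2t^4}{Wt^3+5W^2t^{8/3}}\ge\frac{t^{4/3}}7$$
elements of $Q$. Different blocks use disjoint intervals, so
$$s_t\ll t^{1/6}+|Q|\,t^{-7/6}.$$

Finally, $\sum_ts_t=G$, and $s_t=0$ for $t>\sqrt G$. Put $\tau=G/(2|B/C|)\ge1/2$. The terms with $t\le\tau$ contribute at most $G/2$. Summing over the remaining $t$ gives
$$G\ll G^{7/12}+|Q|\,\tau^{-1/6}.$$
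This proves the proposition for large $G$. For bounded $G$ it is trivial. ∎

*Proof of Theorem 4.*

(a) Passing to a subset of one sign and negating if necessary, we may assume that $A$ is positive. We may also assume that $n$ is large. Put $Q=(A+A)/(A+A)$, $Z=A/A$ and $S=Q+Z$. Proposition 5 gives
$$|S|\ge|Q|\gg n^{7/3}|Z|^{-1/6}.\tag{3}$$
Following [3], consider the increasing curves $y=-1/(x-z)-z'$, $x>z$, for $z,z'\in Z$. They are translates of a strictly concave graph, so two points lie on at most one of them. Since $Q$ is closed under reciprocals, each curve contains at least $|Q|$ points of $S\times(-S)$. Lemma 2 gives
$$|S|\gg|Q|^{3/4}|Z|^{1/2}\gg n^{7/4}|Z|^{3/8}.$$
Multiplying the fourth power of this bound by the ninth power of (3) gives $|S|^{13}\gg n^{28}$.

(b) For suitable signs, choose positive sets $B\subseteq\pm AA$ and $C\subseteq\pm A$ with $|B|\gg|AA|$ and $|C|\gg n$. Here, and only here, we use the Plünnecke–Ruzsa inequality [17]: $|XX/X|\le|XX|^3/|X|^2$ for finite nonempty $X\subset\mathbb R\setminus\{0\}$. It gives $G/|B/C|\gg n^3/|AA|^2$. Also $G/|B/C|\ge1$. Hence Proposition 5 yields
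$$\Big|\frac{AA+AA}{A+A}\Big|\gg n|AA|\Big(\frac{n^3}{|AA|^2}\Big)^\gamma\qquad(0\le\gamma\le1/6).$$
Take $\gamma=1/6$ and $\gamma=1/8$, and use $|AA|\ge n$.

(c) Call the set $F$, and put $Z=A/A$. Fixing $a=\theta\in A$, Proposition 5 gives $|F|\gg n^{7/3}|Z|^{-1/6}$. If $c/e<b/d$ are consecutive elements of $Z$, then the $n$ numbers $(ab+c)/(ad+e)$, $a\in A$, are distinct and lie strictly between them. So $|F|\ge n(|Z|-1)$. Multiplying this by the sixth power of the first bound gives $|F|^7\gg n^{15}$. ∎

## References

1. A. Balog, O. Roche-Newton, D. Zhelezov, *Expanders with superquadratic growth*, Electron. J. Combin. 24(3) (2017), P3.14. Theorem numbers refer to arXiv:1611.05251.
2. G. Elekes, *On the number of sums and products*, Acta Arith. 81 (1997).
3. G. Elekes, M. Nathanson, I. Ruzsa, *Convexity and sumsets*, J. Number Theory 83 (2000).
4. G. Elekes, I. Ruzsa, *Few sums, many products*, Studia Sci. Math. Hungar. 40 (2003).
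5. M. Garaev, C.-Y. Shen, *On the size of the set A(A+1)*, Math. Z. 265 (2010).
6. T. G. F. Jones, *New quantitative estimates on the incidence geometry and growth of finite sets*, arXiv:1301.4853.
7. T. G. F. Jones, O. Roche-Newton, *Improved bounds on the set A(A+1)*, arXiv:1205.3937.
8. S. Konyagin, I. Shkredov, *On sum sets of sets, having small product set*, arXiv:1503.05771.
9. B. Lund, *An improved bound on (A+A)/(A+A)*, arXiv:1606.03468.
10. O. Roche-Newton, *A short proof of a near-optimal cardinality estimate for the product of a sum set*, Proc. 31st Symposium on Computational Geometry (2015).
11. O. Roche-Newton, M. Rudnev, *On the Minkowski distances and products of sum sets*, Israel J. Math. 209 (2015).
12. I. Shkredov, *Difference sets are not multiplicatively closed*, arXiv:1602.02360.
13. J. Solymosi, *On the number of sums and products*, Bull. London Math. Soc. 37 (2005).
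14. J. Solymosi, *Bounding multiplicative energy by the sumset*, Adv. Math. 222 (2009).
15. J. Solymosi, G. Tardos, *On the number of k-rich transformations*, Proc. 23rd Symposium on Computational Geometry (2007).
16. S. Stevens, A. Warren, *On sum sets and convex functions*, Electron. J. Combin. 29 (2022).
17. T. Tao, V. Vu, *Additive Combinatorics*, Cambridge University Press, 2006, Chapter 6.
18. Y. Zhi, *Incidence methods for algebraic expanders over arbitrary fields*, arXiv:2611.24034.
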